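\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
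\newcommand{\dimv}{\underline{\dim}\,}

\begin{document}

\title{Landau-Ginzburg potentials without optimized seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ice quiver whose mutable part has a reddening sequence, we compute the Landau-Ginzburg potential of Gross-Hacking-Keel-Kontsevich at every frozen vertex in terms of representations of Jacobian algebras. No optimized seed is required. The potential is the dual $F$-polynomial of a subquotient of an indecomposable projective, corrected by Euler characteristics of projective moduli spaces of self-stable representations. The same Euler characteristics are the entries of the transition matrix from the generic basis to the theta basis.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Gross-Hacking-Keel-Kontsevich \cite{GHKK} attach to each frozen vertex $\ell$ of an ice quiver $Q$ a theta function $W_\ell$ on the cluster $\mathcal X$-variety. The sum $W=\sum_\ell W_\ell$ is the Landau-Ginzburg potential, and its tropicalization cuts out the canonical basis of the partially compactified $\mathcal A$-variety. Originally this last statement required an \emph{optimized seed} for each $\ell$, that is, a seed in which $\ell$ is a sink. Cheung-Magee-Mandel-Muller \cite{CMMM} have removed that requirement, so one would like to know $W_\ell$ at every frozen vertex.

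Let $Q^\circ$ be the mutable part of $Q$, with vertices $1,\dots,n$. Let $Q^\ell$ be the full subquiver on these vertices and $\ell$, and put $Z_i=X_i^{-1}$. When $\ell$ has an optimized seed, Labardini-Fragoso and de Laporte \cite{LdL} proved that
\begin{equation}\label{eq:LdL}
W_\ell=F^\vee_{P(\ell)}(Z)-1,
\end{equation}
where $P(\ell)$ is the indecomposable projective at $\ell$ for a non-degenerate potential on $Q^\ell$, and $F^\vee$ is the generating function of Euler characteristics of Grassmannians of quotients. Without an optimized seed $P(\ell)$ can be infinite-dimensional, and \eqref{eq:LdL} can fail even when it is not (Example \ref{ex:band}).

In this paper we find the formula that holds in general. It has two ingredients. The first is the radical $R_\ell$ of the largest quotient of $P(\ell)$ that is one-dimensional at $\ell$. For the second, let $c\in\bbN^n$ and $\hat c=c+\ee_\ell$. The skew-symmetric form of $Q^\ell$ turns $\hat c$ into a stability weight, and $\cA_c$ denotes the moduli space of representations of dimension vector $\hat c$ that are stable for a small perturbation of this weight. It is a projective variety. We write $\vartheta_{\hat c}$ for the theta function with initial monomial $Z^{\hat c}$, so that $W_\ell=\vartheta_{\ee_\ell}$.

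\begin{Thm}[Theorem \ref{thm:main}]
Suppose that $Q^\circ$ has a reddening sequence. Let $\ell$ be any frozen vertex and $S$ any potential on $Q^\ell$ whose restriction to $Q^\circ$ is non-degenerate. Then
$$W_\ell=Z_\ell F^\vee_{R_\ell}(Z)-\sum_{c\neq0}\chi(\cA_c)\,\vartheta_{\hat c}.$$
\end{Thm}

Iterating this identity eliminates the theta functions on the right. The result is a closed formula for $W_\ell$ in terms of Euler characteristics of moduli spaces and dual $F$-polynomials of projective representations of the mutable part (Corollary \ref{coro:closed}). If $Q^\ell$ itself has a reddening sequence and $S$ is non-degenerate, all corrections vanish and $W_\ell=Z_\ell F^\vee_{R_\ell}(Z)$ (Theorem \ref{thm:vanishing}). This covers every ice quiver obtained by freezing vertices in a quiver with a reddening sequence.

A frozen vertex can be attached to $Q^\circ$ along any integer vector, so the formula also applies to every theta function of $Q^\circ$. It then compares two of the standard bases of the upper cluster algebra. Qin \cite{Qin} showed that the generic basis and the theta basis differ by a unitriangular matrix. We identify its entries.

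\begin{Thm}[Theorem \ref{thm:generic}]
For a quiver with a reddening sequence, each coefficient of a generic basis element in the theta basis is the Euler characteristic $\chi(\cA_c)$, taken for a general potential on the quiver enlarged by one vertex.
\end{Thm}

Comparisons of this kind were known for affine quivers, through Dupont's transverse quiver Grassmannians \cite{Du}, and for surfaces, through Mandel-Qin's identification of bracelets with theta functions \cite{MQ}. The theorem above makes no tameness assumption. In Example \ref{ex:quartic} the space $\cA_c$ is a plane quartic and the coefficient is $-4$.

The proofs rest on Bridgeland's stability scattering diagrams \cite{Br} and on Qin's comparison of them with cluster scattering diagrams \cite{Qin}. The modules $R_\ell$ are related to Fei's boundary representations \cite{Fei}. The numbers $\chi(\cA_c)$ are instances of the initial data of Kontsevich-Soibelman \cite{KS}, also called attractor invariants \cite{MP}. Encoding a function on a cluster variety by one extra vertex of dimension one, and separating the states that come from wall-crossing from those that do not, are ideas from the physics of BPS quivers \cite{CN,MPS}. What we add is the identification of these attractor invariants with coefficients in the theta basis.

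The results fall short of a complete answer in three respects. Our formula for $W_\ell$ is an alternating one, not a single Euler characteristic. For quivers without a reddening sequence we prove the identity only for the theta functions of the stability scattering diagram (Theorem \ref{thm:expansion}), which can differ from those of \cite{GHKK}. Finally, we do not decide whether $\End P(\ell)=\bbC$ forces an optimized seed when $Q^\circ$ has a reddening sequence. That is a form of the reachability problem for rigid objects, and our formula bypasses it.

The first two sections contain background on representations and on scattering diagrams. The third section expands a generating series of moduli spaces in theta functions. The fourth computes the Landau-Ginzburg potentials, and the fifth treats the generic basis and gives examples.

\section{Background on quivers with potential and their representations}

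\subsection{Conventions}
We work over $\bbC$ and follow \cite{DWZ1,LdL}. Quivers have no loops and no $2$-cycles, and paths are composed as functions. Fix a frozen vertex $\ell$ of $Q$. The other frozen vertices play no role.

Let $S$ be a potential on $Q^\ell$ and $S^\circ$ its restriction to $Q^\circ$. The completed Jacobian algebras are $\Lambda$ and $\Lambda^\circ$, with indecomposable projectives $P(i)=\Lambda e_i$ and $P^\circ(i)=\Lambda^\circ e_i$. Finite-dimensional modules over these algebras are nilpotent. The $\Lambda^\circ$-modules are the $\Lambda$-modules $V$ with $V_\ell=0$.

Put $N=\bbZ^n\oplus\bbZ\ee_\ell$ and $M=\Hom(\bbZ^n,\bbZ)$. Define
$$\{\ee_i,\ee_j\}=\#\{i\to j\}-\#\{j\to i\},\qquad p:N\to M,\quad p(u)=\{u,-\}|_{\bbZ^n}.$$
We order $\bbN^n$ componentwise and write $|c|=\sum_i c_i$ and $\hat c=c+\ee_\ell$. The \emph{dual $F$-series} of a finitely generated module $V$ is
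$$F^\vee_V(Z)=\sum_d\chi(\Gr^d(V))\,Z^d,$$
where $\Gr^d(V)$ is the variety of quotients of dimension vector $d$. Each coefficient is defined even if $V$ is infinite-dimensional, because a quotient of dimension $k$ is annihilated by the $k$-th power of the arrow ideal.

\subsection{The boundary representation}
Let $\overline P(\ell)$ be the quotient of $P(\ell)$ by the closed submodule generated by the cycles of positive length at $\ell$. Its radical $R_\ell$ vanishes at $\ell$, so it is a $\Lambda^\circ$-module.

\begin{lemma}\label{lem:boundary}
\begin{enumerate}
\item The quotients of $P(\ell)$ of dimension vector $\hat c$ are parametrized by $\Gr^c(R_\ell)$. Hence $Z_\ell F^\vee_{R_\ell}$ is the part of $F^\vee_{P(\ell)}$ of degree one in $Z_\ell$.
\item The module $R_\ell$ is the cokernel of a map
$$f_S:\bigoplus_{b:\,j\to\ell}P^\circ(j)\longrightarrow\bigoplus_{a:\,\ell\to i}P^\circ(i).$$
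Every map between these two projectives equals $f_S$ for some $S$ with the given restriction $S^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim V_\ell=1$, the cycles of positive length at $\ell$ act nilpotently on $V_\ell$, hence by zero. So a quotient of $P(\ell)$ of dimension vector $\hat c$ is a quotient of $\overline P(\ell)$ by a submodule of $R_\ell$. This proves (1).

Up to cyclic equivalence, $S=S^\circ+\sum_{a,b}b\,f_{b,a}\,a+S'$. Here $f_{b,a}$ is a series of paths in $Q^\circ$ from $h(a)$ to $t(b)$, and every cycle of $S'$ visits $\ell$ at least twice. Consider the paths starting at $\ell$, modulo those that return to $\ell$. The derivatives with respect to arrows of $Q^\circ$ impose the relations of $\Lambda^\circ$. The derivatives $\partial_aS$ end at $\ell$ and impose nothing. Each $\partial_bS$ imposes $\sum_af_{b,a}a=0$. Thus $R_\ell$ is the cokernel of the matrix $f_S=(f_{b,a})$, whose entries can be prescribed freely.
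\end{proof}

\subsection{Self-stable representations}
A point $q\in M_\bbR$ is \emph{$c$-generic} if $q(d)\neq0$ for all $0<d\le c$. For such a $q$, call a $\Lambda$-module $V$ of dimension vector $\hat c$ \emph{$q$-stable} if
\begin{itemize}
\item $q(\dimv U)<0$ for every submodule $U\ne0$ with $U_\ell=0$, and
\item $q(\dimv U)>0$ for every quotient $U\neq0$ with $U_\ell=0$.
\end{itemize}
Since $\dim V_\ell=1$, every proper non-zero submodule is either of the first kind or the kernel of a quotient of the second kind. So $q$-stability is King's stability for the weight $(q,-q(c))$, and it agrees with semistability. By \cite{King}, applied to a finite-dimensional quotient of $\Lambda$, the $q$-stable modules have a projective fine moduli space $\cM_c(q)$. It depends only on the signs of $q(d)$ for $0<d\le c$.

Let $C^-\subset M_\bbR$ be the open negative orthant. For $q\in C^-$, a module is $q$-stable exactly when it is generated by $V_\ell$. A generator is unique up to a scalar, so Lemma \ref{lem:boundary} gives
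\begin{equation}\label{eq:negative}
\chi(\cM_c(q))=\chi(\Gr^c(R_\ell))\qquad(q\in C^-).
\end{equation}

\begin{defi}\label{def:attractor}
A $c$-generic point $q$ is \emph{attracting for $c$} if
$$q(d)\cdot\{\hat c,d\}\ge0\qquad\text{for all }0<d\le c.$$
Every $c$-generic point close enough to $p(\hat c)$ has this property. We choose an attracting point $q$ and put $\cA_c=\cM_c(q)$.
\end{defi}

The space $\cA_0$ is a point. Theorem \ref{thm:expansion} will show that $\chi(\cA_c)$ does not depend on the choice of $q$.

\section{Background on scattering diagrams}

\subsection{Theta functions and the potential}\label{sec:theta}
We recall the constructions of \cite[\S1, \S3]{GHKK}. Let $Q'$ be a quiver with vertex set $I$. A \emph{wall} consists of a rational polyhedral cone of codimension one in $(\bbR^I)^*$, contained in $d^\perp$ for a primitive $d\in\bbN^I$, and a series $f\in1+Z^d\bbQ[[Z^d]]$. Crossing it from the side where $d$ is positive to the side where $d$ is negative acts by
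\begin{equation}\label{eq:crossing}
Z^u\mapsto Z^uf^{\{u,d\}},\qquad z^m\mapsto z^mf^{m(d)}\qquad(u\in\bbZ^I,\ m\in(\bbZ^I)^*),
\end{equation}
where the $z^m$ are auxiliary monomials.

A \emph{scattering diagram} is a set of walls that is finite modulo each power of the ideal $(Z_i)_{i\in I}$. Its \emph{wall function} at a general point of $d^\perp$ is the product of the series of the walls through that point. Diagrams with the same wall functions are \emph{equivalent}. A diagram is \emph{consistent} if the composition $\pp_\gamma$ of the maps \eqref{eq:crossing} along a generic path $\gamma$ depends only on the endpoints. A wall in $d^\perp$ is \emph{incoming} if it contains $\{d,-\}$. The \emph{cluster scattering diagram} $\DD(Q')$ is the consistent diagram, unique up to equivalence, whose incoming walls are the $(\ee_i^\perp,1+Z_i)$.

Let $\DD$ be a consistent diagram for $Q^\circ$. We let its walls act on all $Z^u$ with $u\in N$ by \eqref{eq:crossing}. This action is consistent, because $Z_\ell$ transforms like $z^{p(\ee_\ell)}$.

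A \emph{broken line} with initial exponent $u\in N$ and generic endpoint $q$ is a piecewise linear path $(-\infty,0]\to M_\bbR$ ending at $q$, with finitely many segments. Each segment carries a monomial $aZ^v$ and has velocity $-p(v)$, and the first one carries $Z^u$. The path bends only at general points of walls. At a bend in $d^\perp$ with wall function $f$, the monomial $aZ^v$ is replaced by a term of $aZ^vf^{|\{v,d\}|}$ other than $aZ^v$. If $p(u)=0$, the only broken line is constant.

The \emph{theta function} $\vartheta_u^\DD(q)$ is the sum of the final monomials of these broken lines. It equals $Z^u$ plus a series in the monomials $Z^{u+c}$ with $c>0$. For a generic path $\gamma$ from $q$ to $q'$ one has
\begin{equation}\label{eq:CPS}
\vartheta^\DD_u(q')=\pp_\gamma\big(\vartheta^\DD_u(q)\big).
\end{equation}
This is the theorem of Carl-Pumperla-Siebert, in the form of \cite[Theorem 3.5]{GHKK} with principal coefficients. It uses only the consistency of $\DD$.

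We write $\vartheta_u$ for the theta function of $\DD(Q^\circ)$ at a point of $C^-$, and we identify $C^-$ with the $\mathcal X$-torus of the seed by $Z_i=X_i^{-1}$. With this convention \eqref{eq:crossing} recovers the $\mathcal X$-mutations of \cite{LdL}. The summand of the Landau-Ginzburg potential at $\ell$, expressed in this torus, is
$$W_\ell=\vartheta_{\ee_\ell}.$$
If $\ell$ is a sink then $W_\ell=X_\ell^{-1}$, which is the definition used in \cite{LdL}. Since $Q$ is the quiver of an arbitrary seed, everything below holds in every toric chart.

\subsection{Stability scattering diagrams}
Let $(Q',S')$ be a quiver with potential with vertex set $I$. For $m\in\bbN^I$, viewed as a linear form, put $P(m)=\bigoplus_iP(i)^{m_i}$. For $\theta\in(\bbR^I)^*$, let $F(d,m,\theta)$ be the moduli space of pairs $(E,\nu:P(m)\to E)$ such that
\begin{itemize}
\item $\dimv E=d$;
\item $\theta\le0$ on every submodule of $E$;
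\item $\theta>0$ on every non-zero quotient of $\coker\nu$.
\end{itemize}

\begin{thm}[Bridgeland \cite{Br}]\label{thm:bridgeland}
There is a consistent scattering diagram $\DD(Q',S')$ with the following properties, for all $m\in\bbN^I$.
\begin{enumerate}
\item[(a)] At a general point $\theta\in d^\perp$, with $d$ primitive, the wall function $f$ satisfies
$$f^{m(d)}=\sum_{j\ge0}\chi\big(F(jd,m,\theta)\big)Z^{jd}.$$
\item[(b)] If $\gamma$ is a generic path from the positive orthant to a general point $\theta$, then
$$\pp_\gamma(z^m)=z^m\sum_d\chi\big(F(d,m,\theta)\big)Z^d.$$
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{Br} the potential is a polynomial and the representations need not be nilpotent. We use the version for nilpotent representations, as in \cite{Qin,CMQ}. Modulo monomials of degree greater than $k$, it involves only modules of dimension at most $k$, and these depend only on a truncation of $S'$. The potential enters Bridgeland's proof through the fact that the antisymmetrization of $\dim\Hom-\dim\Ext^1$ is the skew-symmetric form of the quiver, and this also holds for nilpotent modules.
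\end{remark}

A \emph{reddening sequence} is a sequence of mutations after which all $c$-vectors are non-positive.

\begin{thm}[Qin \cite{Qin}; see also Mou \cite{Mou}]\label{thm:qin}
If $Q'$ has a reddening sequence and $S'$ is non-degenerate, then $\DD(Q',S')$ is equivalent to $\DD(Q')$.
\end{thm}

In this situation the Jacobian algebra of $(Q',S')$ is finite-dimensional; see \cite{DK}.

\section{Behavior of stable representations under wall-crossing}

In this section $Q$ and $S$ are arbitrary, and $\DD=\DD(Q^\circ,S^\circ)$. For generic $q\in M_\bbR$ put
$$\Theta(q)=\sum_{c\in\bbN^n}\chi(\cM_c(q))\,Z^{\hat c}.$$
We first show that $\Theta$ transforms like a theta function.

\begin{prop}\label{prop:crossing}
If $\gamma$ is a generic path in $M_\bbR$ from $q$ to $q'$, then $\Theta(q')=\pp_\gamma(\Theta(q))$.
\end{prop}

\begin{proof}
Fix $k\ge1$ and compute modulo $Z_\ell^2$ and modulo monomials of degree greater than $k$. The diagram $\widetilde\DD=\DD(Q^\ell,S)$ lives in $M_\bbR\times\bbR$, where the last coordinate is the value on $\ee_\ell$. Choose $s>0$ such that $q''(c)<s$ for all points $q''$ of $\gamma$ and all $c\in\bbN^n$ with $|c|\le k$.

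Consider the path $\widetilde\gamma=\gamma\times\{-s\}$. By the choice of $s$, it meets no hyperplane $d^\perp$ with $d_\ell\ge1$ and $|d|\le k$. If $d_\ell=0$, the modules in Theorem \ref{thm:bridgeland}(a) are $\Lambda^\circ$-modules, and the conditions on them involve only the component of $\theta$ in $M_\bbR$. So $\widetilde\gamma$ meets the same wall functions in $\widetilde\DD$ as $\gamma$ does in $\DD$. Let $m$ be the linear form dual to $\ee_\ell$. By \eqref{eq:crossing}, the map $\pp_{\widetilde\gamma}$ fixes $z^m$ and acts on the monomials $Z^u$ as $\pp_\gamma$.

Next we determine $F(d,m,\theta)$ for $\theta=(q,-s)$ and $|d|\le k$. Let $(E,\nu)$ be one of its points. If $\nu=0$ and $E\neq0$, then $\theta(\dimv E)$ is both non-positive and positive, which is absurd. Hence for $d_\ell=0$ only $E=0$ occurs.

Now let $d=\hat c$. Then $\nu\ne0$, so the image of $\nu$ is the submodule generated by $E_\ell$. The quotients of $\coker\nu$ are therefore the quotients of $E$ that vanish at $\ell$. On the submodules that do not vanish at $\ell$, the weight $\theta$ is negative by the choice of $s$. So the conditions on $(E,\nu)$ say precisely that $\nu\neq0$ and that $E$ is $q$-stable. The scalar automorphisms of $E$ act transitively on the non-zero maps $\nu$. Forgetting $\nu$ is thus a bijective morphism $F(\hat c,m,\theta)\to\cM_c(q)$, and it preserves the Euler characteristic.

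By Theorem \ref{thm:bridgeland}(b), transporting $z^m$ from the positive orthant to $(q,-s)$ gives $z^m(1+\Theta(q))$. The same holds for $q'$. Since $\widetilde\DD$ is consistent,
$$z^m\big(1+\Theta(q')\big)=\pp_{\widetilde\gamma}\Big(z^m\big(1+\Theta(q)\big)\Big)=z^m\big(1+\pp_\gamma(\Theta(q))\big).$$
As $k$ is arbitrary, the proposition follows.
\end{proof}

The next lemma adapts the argument used for structure constants in \cite[Proposition 6.4]{GHKK}.

\begin{lemma}\label{lem:coefficient}
Let $q$ be a generic point that is attracting for $c$, and let $b\in\bbN^n$. The coefficient of $Z^{\hat c}$ in $\vartheta^\DD_{\hat b}(q)$ is $1$ if $b=c$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The straight broken line contributes $Z^{\hat b}$. It suffices to show that no broken line with a bend has initial exponent $\hat b$, final exponent $\hat c$ and endpoint $q$.

Suppose there is one, and let its last bend lie in $d^\perp$. The exponent before that bend is $v=\hat c-jd$ for some $j\ge1$. Exponents only increase along a broken line, so $0<d\le c$. A bend requires $\{v,d\}\neq0$, and $\{v,d\}=\{\hat c,d\}$.

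The last segment has velocity $-p(\hat c)$, so the bend is at $q+\tau p(\hat c)$ for some $\tau>0$. Evaluating on $d$ gives
$$q(d)+\tau\{\hat c,d\}=0.$$
Hence $q(d)\cdot\{\hat c,d\}<0$, contrary to Definition \ref{def:attractor}.
\end{proof}

\begin{thm}\label{thm:expansion}
For every potential $S$ on $Q^\ell$, the number $\chi(\cA_c)$ is independent of the attracting point, and
$$\Theta(q)=\sum_{c\in\bbN^n}\chi(\cA_c)\,\vartheta^\DD_{\hat c}(q)$$
for all generic $q$. In particular, for $q\in C^-$,
$$Z_\ell F^\vee_{R_\ell}(Z)=\sum_{c\in\bbN^n}\chi(\cA_c)\,\vartheta^\DD_{\hat c}(q).$$
\end{thm}

\begin{proof}
Fix a generic point $q_0$. Each $\vartheta^\DD_{\hat c}(q_0)$ is $Z^{\hat c}$ plus terms of higher degree. So there are unique numbers $a_c$ with $\Theta(q_0)=\sum_ca_c\vartheta^\DD_{\hat c}(q_0)$, the sum converging formally. By Proposition \ref{prop:crossing} and \eqref{eq:CPS}, the equality $\Theta(q)=\sum_ca_c\vartheta^\DD_{\hat c}(q)$ then holds at every generic $q$, with the same $a_c$.

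Let $q$ be attracting for $c$. A small perturbation makes it generic and changes neither this property nor $\cM_c(q)$. The coefficient of $Z^{\hat c}$ in $\Theta(q)$ is $\chi(\cM_c(q))$ by definition, and it is $a_c$ by Lemma \ref{lem:coefficient}. This proves the first two assertions. The last one follows from \eqref{eq:negative}.
\end{proof}

\section{Computation of Landau-Ginzburg potentials}

\subsection{The formula at an arbitrary frozen vertex}

\begin{thm}\label{thm:main}
Suppose that $Q^\circ$ has a reddening sequence. Let $\ell$ be a frozen vertex and $S$ a potential on $Q^\ell$ such that $S^\circ$ is non-degenerate. Then $R_\ell$ is finite-dimensional, and
\begin{equation}\label{eq:main}
W_\ell=Z_\ell F^\vee_{R_\ell}(Z)-\sum_{c\neq0}\chi(\cA_c)\,\vartheta_{\hat c}.
\end{equation}
Moreover, $W_\ell=Z_\ell F^\vee_{R_\ell}(Z)$ if and only if $\chi(\cA_c)=0$ for all $c\neq0$.
\end{thm}

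\begin{proof}
The algebra $\Lambda^\circ$ is finite-dimensional, hence so is $R_\ell$, by Lemma \ref{lem:boundary}(2). By Theorem \ref{thm:qin}, the theta functions of $\DD(Q^\circ,S^\circ)$ are those of $\DD(Q^\circ)$. Now apply Theorem \ref{thm:expansion}, whose term $c=0$ is $\vartheta_{\ee_\ell}=W_\ell$. The last assertion follows from the uniqueness of the expansion in theta functions.
\end{proof}

\begin{remark}
The sum in \eqref{eq:main} is in fact finite. Cluster characters belong to the upper cluster algebra with principal coefficients \cite{Pl}, and under our hypothesis the theta functions are a basis of that algebra \cite{GHKK}. We do not use this.
\end{remark}

Each theta function on the right of \eqref{eq:main} is itself the potential of a frozen vertex, which allows us to eliminate it. For $c\in\bbN^n$, let $Q[c]$ be the quiver obtained from $Q^\circ$ by adding one frozen vertex, with $[\{\hat c,\ee_i\}]_+$ arrows to $i$ and $[-\{\hat c,\ee_i\}]_+$ arrows from $i$. Here $[a]_+=\max(a,0)$. Thus $Q[0]=Q^\ell$.

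Choose any potential $S[c]$ on $Q[c]$ that restricts to $S^\circ$, and let $R[c]$ be the boundary representation of the new vertex. For $c'\ge c$, let $\Omega(c,c')$ be the Euler characteristic of the space $\cA_{c'-c}$ of $(Q[c],S[c])$.

\begin{coro}\label{coro:closed}
Under the hypotheses of Theorem \ref{thm:main}, we have the identity of formal series
\begin{equation}\label{eq:closed}
W_\ell=\sum_{r\ge0}(-1)^r\sum_{0=c_0<c_1<\dots<c_r}\Omega(c_0,c_1)\cdots\Omega(c_{r-1},c_r)\;Z^{\hat c_r}F^\vee_{R[c_r]}(Z).
\end{equation}
If one takes $S[c]=S^\circ$ for all $c$, then
$$F^\vee_{R[c]}=\prod_{i=1}^n\big(F^\vee_{P^\circ(i)}\big)^{[\{\hat c,\ee_i\}]_+}.$$
\end{coro}

\begin{proof}
The broken lines with initial exponent $u$, and their monomials divided by $Z^u$, depend only on $p(u)$. So replacing the frozen variable of $Q[c]$ by $Z^{\hat c}$ takes its theta function indexed by $c'-c$ to $\vartheta_{\hat c'}$. Theorem \ref{thm:main} for $(Q[c],S[c])$ becomes
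$$Z^{\hat c}F^\vee_{R[c]}(Z)=\sum_{c'\ge c}\Omega(c,c')\,\vartheta_{\hat c'}.$$
The matrix $\Omega$ is unitriangular, with inverse $\sum_r(-1)^r(\Omega-1)^r$. This gives \eqref{eq:closed}, in which each monomial receives finitely many contributions.

If $S[c]=S^\circ$, the map in Lemma \ref{lem:boundary}(2) is zero, so $R[c]$ is projective. The product formula follows from the multiplicativity of $F$-polynomials on direct sums \cite[Proposition 3.2]{DWZ2}.
\end{proof}

\subsection{Vanishing of the corrections}

\begin{thm}\label{thm:vanishing}
Suppose that $Q^\ell$, with $\ell$ regarded as mutable, has a reddening sequence, and that $S$ is non-degenerate. Then
$$W_\ell=Z_\ell F^\vee_{R_\ell}(Z).$$
Formula \eqref{eq:LdL} holds if and only if $\End P(\ell)=\bbC$.
\end{thm}

\begin{proof}
Reddening sequences pass to full subquivers \cite{Mu}, and so does non-degeneracy \cite[Corollary 22]{LF}. Hence Theorem \ref{thm:main} applies, and we must show that $\chi(\cA_c)=0$ for $c\neq0$.

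Let $m$ be dual to $\ee_\ell$. A general point of $\hat c^\perp\subset M_\bbR\times\bbR$ has the form $\theta=(q,-q(c))$ with $q$ a $c$-generic point. As in the proof of Proposition \ref{prop:crossing}, a pair $(E,\nu)$ lies in $F(\hat c,m,\theta)$ exactly when $\nu\neq0$ and $E$ is $q$-stable. The only change concerns a submodule that does not vanish at $\ell$: its weight is the negative of the weight of the quotient, so it gives no new condition. Since $\hat c$ is primitive and $m(\hat c)=1$, Theorem \ref{thm:bridgeland}(a) shows that $\chi(\cM_c(q))$ is the coefficient of $Z^{\hat c}$ in the wall function of $\DD(Q^\ell,S)$ at $\theta$. By Theorem \ref{thm:qin}, this is also the wall function of $\DD(Q^\ell)$.

Only finitely many walls of $\DD(Q^\ell)$ in $\hat c^\perp$ contribute to that coefficient. They are closed, and none is incoming because $c\neq0$. So they miss a neighborhood of the point $\{\hat c,-\}\in\hat c^\perp$. Take $\theta$ general in such a neighborhood, small enough that $q$ is attracting for $c$. Then $\chi(\cA_c)=\chi(\cM_c(q))=0$.

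For the last assertion, note that $P(\ell)$ is finite-dimensional and that $\dim\End P(\ell)=\dim P(\ell)_\ell$. If this number is $1$, every non-zero quotient of $P(\ell)$ is one-dimensional at $\ell$, so $F^\vee_{P(\ell)}=1+Z_\ell F^\vee_{R_\ell}$. If it is larger, $F^\vee_{P(\ell)}$ contains the monomial $Z^{\dimv P(\ell)}$ with coefficient $1$. That monomial has degree at least two in $Z_\ell$, whereas $W_\ell$ is homogeneous of degree one.
\end{proof}

If $Q$ arises from a quiver with a reddening sequence by freezing some vertices, then every $Q^\ell$ is a full subquiver of that quiver. In that case $W=\sum_\ell X_\ell^{-1}F^\vee_{R_\ell}(X^{-1})$, whether or not optimized seeds exist.

\section{The generic basis and examples}

\subsection{From the generic basis to the theta basis}
Let $Q^\circ$ have a reddening sequence and let $S^\circ$ be non-degenerate. Write $A_1,\dots,A_n$ for the initial cluster variables and $y_1,\dots,y_n$ for principal coefficients, and put $\hat y_i=y_iA^{-p(\ee_i)}$.

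Given $\delta\in M$, attach a frozen vertex $\ell$ to $Q^\circ$ so that $p(\ee_\ell)=\delta$. By Lemma \ref{lem:boundary}(2), every presentation
$$f:\bigoplus_iP^\circ(i)^{[-\delta_i]_+}\longrightarrow\bigoplus_iP^\circ(i)^{[\delta_i]_+}$$
comes from a potential $S$ extending $S^\circ$. Write $\cA_c(f)$ for the space $\cA_c$ of such a potential.

For general $f$, the element
$$\mathrm{CC}_\delta=A^{-\delta}F^\vee_{\coker f}(\hat y)$$
is the generic Caldero-Chapoton function of weight $\delta$ \cite{Pl}, written with quotients in place of submodules. These functions form the \emph{generic basis} of the upper cluster algebra \cite{Qin}. For unipotent cells it recovers the dual semicanonical basis, up to the treatment of frozen variables \cite{GLS}. The theta function of the same weight is
$$\theta_\delta=A^{-\delta}\,\big(\vartheta_{\ee_\ell}/Z_\ell\big)\big|_{Z=\hat y}.$$

\begin{thm}\label{thm:generic}
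For every $\delta\in M$ and a general presentation $f$ of weight $\delta$,
$$\mathrm{CC}_\delta=\sum_{c\in\bbN^n}\chi(\cA_c(f))\;y^c\,\theta_{\delta+p(c)}.$$
\end{thm}

\begin{proof}
The series $\vartheta_{\hat c}/Z^{\hat c}$ depends only on $p(\hat c)=\delta+p(c)$. Therefore
$$A^{-\delta}\,\big(\vartheta_{\hat c}/Z_\ell\big)\big|_{Z=\hat y}
=y^cA^{-\delta-p(c)}\,\big(\vartheta_{\hat c}/Z^{\hat c}\big)\big|_{Z=\hat y}
=y^c\,\theta_{\delta+p(c)}.$$
Divide \eqref{eq:main} by $Z_\ell$, substitute $Z_i=\hat y_i$, and multiply by $A^{-\delta}$.
\end{proof}

The same proof expands the cluster character of any presentation of this shape, general or not.

\subsection{Examples}
In the following examples $Q^\circ$ has two vertices, all its arrows go from $1$ to $2$, and $S^\circ=0$.

\begin{ex}\label{ex:band}
Take two arrows $\alpha_1,\alpha_2:1\to2$, one arrow $a:\ell\to1$ and one arrow $b:2\to\ell$. Mutation at $1$ or at $2$ returns the same quiver with $1$ and $2$ interchanged, so $\ell$ has no optimized seed. Mutation at $\ell$ gives an acyclic quiver, so $Q^\ell$ has a reddening sequence.

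The potential $S=b\alpha_1a$ is non-degenerate, and $P(\ell)$ has the basis $e_\ell,\ a,\ \alpha_2a,\ b\alpha_2a$. Thus $R_\ell$ is uniserial of dimension vector $(1,1)$, and Theorem \ref{thm:vanishing} gives
$$W_\ell=Z_\ell(1+Z_1+Z_1Z_2).$$
The right side of \eqref{eq:LdL} has the additional term $Z_\ell^2Z_1Z_2$.
\end{ex}

\begin{ex}
Double the arrows $a$ and $b$, so that $Q^\ell$ is the Markov quiver, and let $f_S$ be general. Then $R_\ell$ is the direct sum of two non-isomorphic uniserial modules of dimension vector $(1,1)$.

For $c=(1,1)$ we have $p(\hat c)=0$. So $\vartheta_{\hat c}=Z_\ell Z_1Z_2$, and every point of $C^-$ is attracting. Hence $\cA_c$ is $\Gr^c(R_\ell)$, which consists of two points. This correction accounts for the Chebyshev identity
$$W_\ell=Z_\ell\big((1+Z_1+Z_1Z_2)^2-2Z_1Z_2\big),$$
known from the theta functions of the Kronecker quiver \cite{GHKK,MQ}.
\end{ex}

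\begin{ex}\label{ex:quartic}
Take four arrows $1\to2$, three arrows $\ell\to1$ and eight arrows $2\to\ell$, and let $f_S$ be general. Then $R_\ell$ is a general representation of dimension vector $(3,4)$.

For $c=(2,1)$ we get $p(\hat c)=(3-4,\,-8+8)=(-1,0)$, so every point of $C^-$ is attracting. Hence $\cA_c$ is the Grassmannian of submodules of $R_\ell$ of dimension vector $(1,3)$. It is the vanishing locus in $\mathbb P^2$ of the determinant of a general $4\times4$ matrix of linear forms, a smooth plane quartic (compare \cite[\S3]{DWZ2}).

So the generic basis element of weight $(3,-8)$ contains $y_1^2y_2\,\theta_{(-1,0)}=y_1^2y_2A_1$ with coefficient $-4$. By Lemma \ref{lem:coefficient}, the monomial $Z_\ell Z_1^2Z_2$ does not occur in $W_\ell$.
\end{ex}

\end{document}
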